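\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathbf W}
\newcommand{\LL}{\mathscr L}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\An}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
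\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ess}{Ess}

\begin{document}
\title{Eigenvalues of the Laplacian with complex magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-lying eigenvalues of the planar semiclassical Laplacian for analytic complex magnetic fields whose imaginary part is independent of $h$. We deform the plane into a surface of $\C^2$ through which the flux is real. This replaces the complex field by a complex metric and preserves the spectrum. On every Landau level, the eigenvalues are then given to all orders by a Bohr--Sommerfeld rule on the complex level curves of the field. The result applies to a whole neighbourhood of each positive analytic field of moderate growth, at regular levels and non-degenerate extrema, and to explicit fields with arbitrarily large imaginary part. Smoothness cannot replace analyticity: after an arbitrarily small smooth perturbation of a radial field, the eigenvalues accumulate at every value of the principal symbol.
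\end{abstract}
\maketitle

\section{Introduction}

For a positive magnetic field $\B$ in the plane, the eigenvalues of size $h$ of the magnetic Laplacian are well understood. They are obtained by quantising the level curves of the local Landau levels $(2n+1)h\B(x)$, see Helffer and Kordyukov \cite{HK1,HK2} and Raymond and V\~u Ng\d{o}c \cite{RV}.

Krej\v{c}i\v{r}\'ik, Nguyen Duc and Raymond \cite{KNR1} began the study of complex-valued fields, which arise in superconductivity, statistical physics and general relativity. They defined the operator, gave criteria for its resolvent to be compact, and constructed pseudomodes. For a constant non-real field in the Landau gauge, they later found that the spectrum is the whole complex plane \cite{KNR2}. Pseudomodes say nothing about the position of the eigenvalues and, as far as we know, no eigenvalue asymptotics has been obtained for variable complex fields. We obtain such asymptotics here.

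\subsection{The problem}
We consider
\[
\LL_{h,\A}=(-ih\nabla-\A)^2\quad\text{in }L^2(\R^2),\qquad \B=\curl\A,
\]
under the following standing hypothesis.

\begin{assumption}\label{ass}
We have $\A\in C^\infty(\R^2,\C^2)$ and, with $m:=1+|\B|$,
\[
\liminf_{|x|\to\infty}\frac{\Re\B}{m}>0,\qquad \lim_{|x|\to\infty}\frac{|\Im\A|^2}{m}=0 .
\]
\end{assumption}

By \cite[Thm.~1.2, Prop.~1.3, Thm.~1.4]{KNR1}, $\LL_{h,\A}$ is then m-sectorial for every $h>0$, with compact resolvent if $\Re\B\to+\infty$. Let $\Ess_h\subset[0,\infty)$ be the essential spectrum of the self-adjoint operator $\LL_{h,\Re\A}$. Outside $\Ess_h$ the spectrum of $\LL_{h,\A}$ is discrete (Lemma~\ref{lem.basic}).

At a point $x$, the symbol $(\xi-\A(x))^2$ takes all the values $\lambda$ with $|\Im\sqrt\lambda|\le|\Im\A(x)|$. Thus, however small $\Im\A\not\equiv0$ is, the range of the symbol contains a fixed neighbourhood of the origin. The eigenvalues we look for have size $h$ and spacing $h^2$, so they lie deep inside this set, where neither numerical range estimates nor perturbation theory apply. We address three tasks:
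\begin{enumerate}
\item[(I)] to find an isospectral operator whose resolvent can be controlled;
\item[(II)] to compute the individual eigenvalues of size $h$ as $h\to0$;
\item[(III)] to decide whether the answer depends on the regularity of the field.
\end{enumerate}
We write $x^\perp=(-x_2,x_1)$ and $\N=\{0,1,\dots\}$. The dot product is bilinear, and eigenvalues are counted with algebraic multiplicity.

\subsection{Main results}
\subsubsection{From a complex field to a complex metric}
Let $\Omega=\B(z)\,\dd z_1\wedge\dd z_2$ wherever $\B$ extends holomorphically. We look for a deformation of $\R^2$ on which $\Omega$ is real.

\begin{definition}\label{def.surface}
Let $f\in C_b^\infty(\R^2,\R^2)$ and $\kappa(x)=x+if(x)$. We call $\Sigma=\kappa(\R^2)$ a \emph{real-flux surface} if, for some $c,C>0$:
\begin{enumerate}
\item[(S1)] $\sup\|f'\|<1$, and $m|f|^2\to0$ at infinity;
\item[(S2)] $\B$ extends holomorphically near $\{x+i\tau f(x):x\in\R^2,\ 0\le\tau\le1\}$, with $|\B|+|\nabla\B|\le Cm(x)$ at these points;
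\item[(S3)] $b:=(\B\circ\kappa)\det\kappa'$ is real and $b\ge cm$.
\end{enumerate}
\end{definition}

Our answer to task (I) is exact.

\begin{theorem}\label{thm.iso}
Let $\Sigma$ be a real-flux surface, $\rho=\det\kappa'$ and $g=(\kappa'^{T}\kappa')^{-1}$. There is a real smooth potential $a$ with $\curl a=b$ such that, for every $h>0$, the m-sectorial operator
\[
\LL_{h,\Sigma}=\rho^{-1}(-ih\nabla-a)\cdot\rho\,g\,(-ih\nabla-a)
\]
has the same spectrum as $\LL_{h,\A}$ in $\C\setminus\Ess_h$, with the same multiplicities.
\end{theorem}

\subsubsection{The complex Bohr--Sommerfeld rule}
For an interval $I\subset[0,\infty)$, let $\An(I)=\{y\in\R^2:|y|^2/2\in I\}$. This is a disc or an annulus.

\begin{definition}\label{def.chart}
Let $I$ be a relatively open interval of $[0,\infty)$. An \emph{action chart} is a smooth embedding $\phi:\An(I)\to\Sigma$ such that:
\begin{enumerate}
\item[(A1)] $\phi^*\sigma-\frac12y^\perp\cdot\dd y$ is exact, where $\sigma$ is any primitive of $\Omega|_\Sigma$;
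\item[(A2)] $\B(\phi(y))=G(|y|^2/2)$, where $G\in C^\infty(I,\C)$ and $G'$ does not vanish.
\end{enumerate}
\end{definition}

Thus $G$ is the inverse of a period: if $\A$ is holomorphic near $\Sigma$, then $s=\frac1{2\pi}\oint\A\cdot\dd z$ along a cycle of the complex curve $\{\B=G(s)\}$.

We say that two $h$-dependent families of numbers \emph{agree modulo $\OO(h^\infty)$} in a set if there are subfamilies, containing all the members lying in this set, and a bijection between them which moves each member by $\OO(h^\infty)$, uniformly. The next theorem is our main result on task (II). It contains no smallness assumption.

\begin{theorem}\label{thm.BS}
Let $\Sigma$ be a real-flux surface, $K\subset\C$ a compact set and $\delta>0$. Assume that
\[
\mathcal C=\{z\in\Sigma:\dist((2n+1)\B(z),K)\le\delta\text{ for some }n\in\N\}
\]
is compact and is covered by the disjoint images of finitely many action charts $(\phi_j,I_j,G_j)$. Then there are functions
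\[
F_{j,n}(s;h)\sim(2n+1)G_j(s)+\sum_{l\ge1}h^lF_{j,n,l}(s)\qquad\text{in }C^\infty(I_j)
\]
such that, for small $h$, the spectrum of $\LL_{h,\A}$ in $hK$ is discrete and agrees there modulo $\OO(h^\infty)$ with the family
\begin{equation}\label{eq.BS}
\lambda_{j,n,k}=hF_{j,n}(s_k;h),\qquad s_k=(k+\tfrac12)h .
\end{equation}
Here $n,k\in\N$ satisfy $s_k\in I_j$ and $\dist((2n+1)G_j(s_k),K)\le\delta$. In particular, there is no spectrum in $hK$ if $\mathcal C=\varnothing$.
\end{theorem}

The rescaled eigenvalues in $K$ therefore concentrate on finitely many arcs, although $\B(\R^2)$ has interior points in general. The hypotheses hold on an open set of analytic fields which does not depend on $h$.

\begin{theorem}\label{thm.open}
Let $\B_0$ be holomorphic in $\mathcal T=\{z\in\C^2:|\Im z|<r\}$ and real on $\R^2$, with
\[
\inf_{\R^2}\B_0>0,\qquad \sup_{|z-x|<r}|\B_0(z)|\le C_0\B_0(x)\quad(x\in\R^2).
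\]
Let $\A_0$ be a real smooth potential of $\B_0$. Consider $\A=\A_0+\W$, where $\W:\mathcal T\to\C^2$ is holomorphic and $M_\W(x):=\sup_{|z-x|<r}|\W(z)|$ is $o(\B_0(x)^{1/2})$ at infinity. Put $\varepsilon=\sup M_\W/\B_0$. Each statement below holds when $\varepsilon$ is smaller than a positive constant independent of $\W$ and $h$.
\begin{enumerate}
\item[(i)] There is a real-flux surface and, with $C$ independent of $\W$ and $h$,
\[
\Spec(\LL_{h,\A})\subset\{\lambda:|\arg\lambda|\le C\varepsilon,\ |\lambda|\ge(1-C\varepsilon)h\inf\B_0\}\qquad\text{for all }h>0 .
\]
\item[(ii)] Fix an open interval $U\supset[E_1,E_2]$. Assume that the set
\[
O=\{x\in\R^2:(2n+1)\B_0(x)\in U\text{ for some }n\in\N\}
\]
is bounded, and that all critical points of $\B_0$ in $O$ are non-degenerate local extrema. Then Theorem~\ref{thm.BS} applies with $K=[E_1,E_2]+i[-1,1]$, and \eqref{eq.BS} describes the whole spectrum in the strip $E_1h\le\Re\lambda\le E_2h$.
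\item[(iii)] Assume that $\B_0$ has a unique minimum point $x^0$, which is non-degenerate, and that $\liminf_{|x|\to\infty}\B_0>\B_0(x^0)$. There is $E>\B_0(x^0)$ such that, for small $h$, the spectrum in $\Re\lambda\le Eh$ consists of simple eigenvalues $\lambda_0(h),\lambda_1(h),\dots$, ordered by real part. For fixed $k$, $\lambda_k(h)$ has a full expansion in integer powers of $h$, and
\begin{equation}\label{eq.bottom}
\lambda_k(h)=h\B(z_c)+\frac{h^2}{\B(z_c)}\left[\Big(k+\frac12\Big)\sqrt{\det\B''(z_c)}+\frac14\Delta\B(z_c)\right]+\OO(h^3).
\end{equation}
Here $z_c\in\C^2$ is the critical point of $\B$ near $x^0$, and the root has positive real part.
\end{enumerate}
\end{theorem}

For real fields, \eqref{eq.bottom} is the formula of \cite{HK1}. For complex fields the point $z_c$ is in general not real, whereas the quasi-eigenvalues of \cite[Thm.~1.5]{KNR1} are values of $h\B$ at real points. Every positive elliptic polynomial is an admissible $\B_0$. Hence the theorem covers the polynomial fields of \cite[Ex.~5]{KNR1} whose real part is positive and elliptic and whose imaginary part has small coefficients. Fields with large imaginary part are given in Section~\ref{sec.ex}. We do not treat saddle levels, nor do we claim that every analytic field has a real-flux surface.

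The closest non-self-adjoint result is that of Morin, Raymond and V\~u Ng\d{o}c \cite{MRV}. There the magnetic field is real, and the non-self-adjoint term is an electric potential of size $h$. Complex Bohr--Sommerfeld rules were proved by Melin and Sj\"ostrand \cite{MS} in dimension two, for symbols whose zero set is a regular torus. For one degree of freedom, see \cite{Hi,Ro,DL,Re}. These results do not apply to $(\xi-\A)^2$, which vanishes to second order on a complex surface.

From \cite{MS} we borrow the idea of choosing a deformation on which a symplectic form is real. We deform only the base, as in complex scaling \cite{AC,Hu}, and find the deformation by Moser's method \cite{Mo}. Only the $C^\infty$ pseudodifferential calculus is needed afterwards.

\subsubsection{Smooth fields}
The answer to task (III) can already be seen on radial fields. Let $\mathcal F$ be the Fr\'echet space of complex Schwartz functions on $\R$ supported in $[0,\infty)$.

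\begin{theorem}\label{thm.smooth}
Let $\A(x)=a(|x|)x^\perp/|x|$ satisfy Assumption~\ref{ass}, with $\Re\B\to+\infty$. For $v\in\mathcal F$, put $\A_v(x)=\A(x)+v(|x|)x^\perp/|x|$. For all $v$ in a residual subset of $\mathcal F$,
\[
\bigcap_{h_0>0}\overline{\bigcup_{0<h<h_0}\Spec(\LL_{h,\A_v})}=\big\{\lambda\in\C:|\Im\sqrt\lambda|\le\sup|\Im\A_v|\big\}.
\]
\end{theorem}

Take for instance $\B=1+i\epsilon+|x|^2+|x|^4$ with a small $\epsilon>0$. Its spectrum lies in a thin sector for all $h$. Yet there are arbitrarily small smooth perturbations after which every complex number is a limit of eigenvalues. So even part (i) of Theorem~\ref{thm.open} fails for smooth fields. For random $h$-dependent perturbations of one-dimensional operators, a comparable effect was found by Hager \cite{Ha}. Our perturbation does not depend on $h$.

\subsection{Structure of the paper}
Section~\ref{sec.def} treats task (I) and proves Theorem~\ref{thm.iso}. Task (II) occupies Sections~\ref{sec.BS} and~\ref{sec.surf}, where we prove Theorems~\ref{thm.BS} and~\ref{thm.open} and give examples. Section~\ref{sec.smooth} treats task (III).

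\section{Isospectral deformation of the plane}\label{sec.def}

Here $h>0$ is fixed. Let $\pi_0=-ih\nabla-\Re\A$, $H=\LL_{h,\Re\A}$ and $\V=\{u\in L^2:\pi_0u\in L^2\}$. We use two facts from \cite[Prop.~2.2, Lem.~2.3]{KNR1}: $C_c^\infty$ is dense in $\V$, and
\begin{equation}\label{eq.mag}
h\int\Re\B\,|u|^2\,\dd x\le\|\pi_0u\|^2 .
\end{equation}
Hence multiplication by $\sqrt m$ is bounded from $\V$ to $L^2$. By Rellich's theorem, multiplication by a continuous function which is $o(\sqrt m)$ is compact from $\V$ to $L^2$, and from $L^2$ to $\V^*$.

Let $f$ satisfy (S1). By interpolation, all derivatives of $f$ tend to zero at infinity. For $0\le\tau\le1$, put
\[
\kappa_\tau(x)=x+i\tau f(x),\qquad\rho_\tau=\det\kappa_\tau',\qquad g_\tau=(\kappa_\tau'^{T}\kappa_\tau')^{-1}.
\]
Since $\Re g_\tau^{-1}=1-\tau^2f'^Tf'$, the matrices $\Re g_\tau$ are uniformly positive definite. Given a smooth complex potential $\alpha$ with $\alpha-\Re\A=o(\sqrt m)$, set $\pi_\alpha=-ih\nabla-\alpha$, $Z=\kappa_\tau'^{-T}\pi_\alpha$ and
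\[
L(\tau,\alpha)=Z_1^2+Z_2^2=\rho_\tau^{-1}\pi_\alpha\cdot\rho_\tau g_\tau\pi_\alpha .
\]
The last equality is Piola's identity. The associated form is
\[
\mathfrak q(u,v)=\langle g_\tau\pi_\alpha u,\pi_{\overline\alpha}v\rangle-ih\langle\rho_\tau^{-1}\nabla\rho_\tau\cdot g_\tau\pi_\alpha u,v\rangle,\qquad u,v\in\V .
\]
In particular, $L(0,\A)=\LL_{h,\A}$.

\begin{lemma}\label{lem.basic}
The form $\mathfrak q$ is closed and sectorial, and $C_c^\infty$ is a core for $L=L(\tau,\alpha)$ and for $L^*$. The operator $L-\lambda$ is semi-Fredholm if and only if $\lambda\notin\Ess_h$, and it is then Fredholm of index zero. The spectrum of $L$ outside $\Ess_h$ is discrete.
\end{lemma}

\begin{proof}
The form $\mathfrak q$ differs from $\langle g_\tau\pi_0u,\pi_0v\rangle$ by a compact operator $\V\to\V^*$, which has relative form bound zero. So it is closed and sectorial. If $\chi\in C_c^\infty$ equals $1$ near $0$, then $[L,\chi(\cdot/R)]=\OO(1/R)$ from $\V$ to $L^2$. Compactly supported elements of the domain belong to $H^2$ and can be mollified. This proves the core property, and the same argument applies to $L^*$.

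By local elliptic regularity and since $g_\tau\to1$, the operator $(g_\tau-1)\pi_0(H+1)^{-1}$ is compact in $L^2$. Thus $(L-H)(H+1)^{-1}:L^2\to\V^*$ is compact, and so is the difference of the resolvents of $L$ and $H$. The remaining statements follow from the stability of semi-Fredholm operators and from the analytic Fredholm theorem, as $\C\setminus\Ess_h$ is connected.
\end{proof}

Let now $\Sigma$ be a real-flux surface. With a dot denoting $\partial_\tau$, define $\alpha_\tau$ by
\[
\alpha_0=\A,\qquad\dot\alpha_\tau=\B(\kappa_\tau)\,\kappa_\tau'^{T}\dot\kappa^\perp,\qquad\dot\kappa=if .
\]
By (S1) and (S2), $\dot\alpha_\tau=\OO(m|f|)=o(\sqrt m)$ and $\ddot\alpha_\tau=\OO(\sqrt m)$. So $L_\tau=L(\tau,\alpha_\tau)$ is defined, and its form $\mathfrak q_\tau$ is a $C^1$ family of bounded forms on $\V$. The $1$-form $\dot\alpha_\tau\cdot\dd x$ is the pull-back of $\iota_{\dot\kappa}\Omega$, and $\Omega$ is closed because $\B$ is holomorphic. Cartan's formula gives
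\begin{equation}\label{eq.curl}
\curl\alpha_\tau=\B(\kappa_\tau)\rho_\tau .
\end{equation}

\begin{lemma}\label{lem.Lax}
On $C_c^\infty$ we have $\dot L_\tau=[X,L_\tau]$, where $X=\frac ih\dot\kappa\cdot Z$.
\end{lemma}

\begin{proof}
The components of $\kappa_\tau'^{-T}\nabla$ commute, being dual to the differentials of the components of $\kappa_\tau$. Hence $[Z_1,Z_2]=ih\B(\kappa_\tau)$ by \eqref{eq.curl}. Therefore
\[
[X,Z_j]=\frac ih\sum_k\big(\dot\kappa_k[Z_k,Z_j]-[Z_j,\dot\kappa_k]Z_k\big)=-\big(\B(\kappa_\tau)\dot\kappa^\perp+\kappa_\tau'^{-T}\dot\kappa'^{T}Z\big)_j=\dot Z_j ,
\]
and the lemma follows from $L_\tau=Z_1^2+Z_2^2$.
\end{proof}

The vector field in $X$ is complex, so we cannot integrate this equation in $L^2$. We integrate it on spectral subspaces instead.

\begin{proof}[Proof of Theorem~\ref{thm.iso}]
The operator $X$ and its formal adjoint $X^*$ are bounded from $\V$ to $L^2$. By Lemma~\ref{lem.Lax} and the core property,
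\begin{equation}\label{eq.qdot}
\dot{\mathfrak q}_\tau(u,v)=\langle L_\tau u,X^*v\rangle-\langle Xu,L_\tau^*v\rangle,\qquad u\in\mathrm{Dom}(L_\tau),\ v\in\mathrm{Dom}(L_\tau^*).
\end{equation}
Fix $\lambda\notin\Ess_h$ and $\tau_0\in[0,1]$. Take a small circle around $\lambda$ which isolates it from the rest of $\Spec(L_{\tau_0})$. For $\tau$ near $\tau_0$, the corresponding Riesz projection of $L_\tau$ is $C^1$ in $\tau$ as an operator $\V^*\to\V$. Choose biorthogonal bases $(u_k)$ of its range and $(v_j)$ of the range of its adjoint, both $C^1$ with values in $\V$. Define the matrices
\[
M_{jk}=\mathfrak q_\tau(u_k,v_j),\qquad N_{jk}=\langle Xu_k-\dot u_k,v_j\rangle .
\]
Then $L_\tau u_k=\sum_lM_{lk}u_l$, $L_\tau^*v_j=\sum_l\overline{M_{jl}}v_l$ and $\langle u_k,\dot v_j\rangle=-\langle\dot u_k,v_j\rangle$. Together with \eqref{eq.qdot}, this gives $\dot M=[N,M]$. So $M$ stays in one conjugacy class, and the multiplicity of $\lambda$ is locally constant in $\tau$. It is thus the same for $L_0$ and $L_1$.

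By \eqref{eq.curl}, $\curl\alpha_1=b$ is real. Hence $\alpha_1=a+i\nabla\psi$ with $a,\psi$ real, $\curl a=b$ and $\nabla\psi=o(\sqrt m)$. Put $\LL_{h,\Sigma}=L(1,a)$ and $\psi_R=R\tanh(\psi/R)$. The operator $L(1,a+i\nabla\psi_R)$ is similar to $\LL_{h,\Sigma}$ through the bounded function $e^{\psi_R/h}$. Since $\sup|\nabla\psi_R-\nabla\psi|/\sqrt m\to0$, it converges to $L_1$ in the norm resolvent sense as $R\to\infty$. So $\lambda$ has the same multiplicity for $L_1$ and $\LL_{h,\Sigma}$.
\end{proof}

\section{Semiclassical analysis on the deformed surface}\label{sec.BS}

In this section we prove Theorem~\ref{thm.BS}. With $\pi=-ih\nabla-a$, write
\begin{equation}\label{eq.P}
P:=h^{-1}\LL_{h,\Sigma}=h^{-1}\sum_{j,k}g_{jk}\pi_j\pi_k+e\cdot\pi,\qquad\|u\|_1:=\|u\|+h^{-1/2}\|\pi u\| .
\end{equation}
The coefficients $g,e\in C_b^\infty$ are independent of $h$, and $|\nabla b|\le Cb$ by (S2) and (S3). We always take the root $\sqrt{\det g}$ with positive real part. By continuity in $\tau$ it equals $1/\rho$, so that
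\[
\beta:=\B\circ\kappa=b\sqrt{\det g}.
\]

\subsection{The model operator}
Let $\Pi=(q_1,-i\partial_{q_1})$ in $L^2(\R_{q_1})$. For a constant complex symmetric matrix $g$ with $\Re g>0$, put $Q_g=\sum g_{jk}\Pi_j\Pi_k$. We recall the following facts from \cite{Sj}. The operator $Q_g$ is globally elliptic. Its spectrum consists of the algebraically simple eigenvalues $(2n+1)\sqrt{\det g}$, $n\in\N$. The $n$-th eigenfunction $e_n(g)\in\mathcal S(\R)$ has parity $(-1)^n$.

By ellipticity, the Riesz projection $p_n(g)$ and the reduced resolvent act on $\mathcal S(\R)$ and depend smoothly on $g$. We choose $e_n(g)$ smoothly, which is possible because the set of these matrices is convex. Moreover,
\begin{equation}\label{eq.model}
\sum_{|\gamma|\le2}\|\Pi^\gamma u\|\le C\|(Q_g-\mu)u\|,\qquad\mu\notin\Spec(Q_g),
\end{equation}
locally uniformly in $(g,\mu)$. If $a_0$ is a real potential of a constant field $b_0>0$, the pair $(hb_0)^{-1/2}(-ih\nabla-a_0)$ is unitarily equivalent to $\Pi$ acting in $L^2(\R^2_{q_1,q_2})$. So \eqref{eq.model} holds for this pair too.

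The next lemma is a localisation argument familiar from the self-adjoint case, cf.\ \cite{Ko}.

\begin{lemma}\label{lem.ext}
Let $\mu\in\C$ and $\eta>0$. For small $h$, we have $\|u\|_1\le C\|(P-\mu)u\|$ for all $u\in C_c^\infty$ supported in $\{x:|(2n+1)\beta(x)-\mu|\ge\eta\text{ for all }n\}$.
\end{lemma}

\begin{proof}
Let $R\ge1$ and $r(x)=R\sqrt{h/b(x)}$. Consider a disc of centre $x_0$ and radius $r_0=r(x_0)$ which meets the set in the statement, and put $b_0=b(x_0)$. For $h\le h(R)$ we have $|(2n+1)\beta(x_0)-\mu|\ge\eta/2$ for all $n$. As $0\notin\Spec(Q_g)$, the pairs $(g(x_0),\mu/b_0)$ stay in a fixed compact set on which \eqref{eq.model} holds.

Write $a=a_0+d$, where $d$ is the Poincar\'e gauge of $b-b_0$ centred at $x_0$. On the disc, $|d|\le Cb_0r_0^2$ and $|\nabla d|\le Cb_0r_0$. With $\Pi=(hb_0)^{-1/2}(-ih\nabla-a_0)$, the difference $b_0^{-1}P-Q_{g(x_0)}$ is therefore a polynomial of degree two in $\Pi$ with coefficients $\OO_R(h^{1/2})$ on the disc. For $u$ supported there and $h\le h(R)$, we obtain
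\[
\mathcal N(u):=\|bu\|+\|(b/h)^{1/2}\pi u\|\le C\|(P-\mu)u\|,
\]
with $C$ independent of $R$.

For small $h$ we have $|\nabla r|\le1/2$. So there is a partition $\sum\chi_l^2=1$ subordinate to such discs, with bounded overlap and $|\partial^\gamma\chi_l|\le C_\gamma r^{-|\gamma|}$. It satisfies $\mathcal N(u)^2\le C\sum\mathcal N(\chi_lu)^2$ and $\sum\|[P,\chi_l]u\|^2\le CR^{-2}\mathcal N(u)^2$. We conclude by fixing $R$ large.
\end{proof}

\subsection{Normal form in an action chart}
Fix a chart $(\phi,I,G)$ and use $y$ as a coordinate on $\Sigma$. On compact sets, this changes our norms by bounded factors. By (A1), after a unitary change of gauge, $P$ has the form \eqref{eq.P} with
\[
\pi=-ih\nabla_y-\tfrac12y^\perp,\qquad g=(\phi'^T\phi')^{-1},\qquad\sqrt{\det g}=\beta=G(s),\qquad s(y)=\tfrac12|y|^2 .
\]
Choose compact intervals $I^0\subset I^1\subset I^2\subset I^3\subset I$, each in the relative interior of the next, with $\phi^{-1}(\mathcal C)\subset\An(I^0)$. Extend $g$ and $e$ from $\An(I^3)$ to elements of $C_b^\infty(\R^2)$, with $\Re g$ uniformly positive. Let $\chi$ be a cut-off supported in the interior of $\An(I^3)$ and equal to $1$ on $\An(I^2)$.

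We separate the cyclotron motion from the guiding centre, as in \cite{RV,MRV}. The operators $\Pi=h^{-1/2}\pi$ commute with $\widehat Y=y-\pi^\perp$, while $[\Pi_1,\Pi_2]=i$ and $[\widehat Y_1,\widehat Y_2]=-ih$. After a metaplectic transformation,
\[
\Pi=(q_1,-i\partial_{q_1}),\qquad\widehat Y=(-ih\partial_{q_2},q_2),\qquad y=\widehat Y+h^{1/2}\Pi^\perp .
\]
Let $\Op$ be the semiclassical Weyl quantisation in $q_2$ of operator-valued symbols of $Y\in\R^2$, and $\#$ the Moyal product; see \cite[Ch.~7]{DS} and \cite[App.~A]{Te}. A \emph{vector symbol} is an element $w$ of $C_b^\infty(\R^2_Y,\mathcal S(\R_{q_1}))$ with an asymptotic expansion in powers of $h^{1/2}$. Then $\Op(w):L^2(\R)\to L^2(\R^2)$ is uniformly bounded.

By symplectic covariance, multiplication by $\varphi(y)$, $\varphi\in C_b^\infty$, has the full Weyl symbol $\varphi(Y+h^{1/2}\Pi^\perp)$. Taylor's formula shows that it acts on vector symbols by the Moyal product with
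\begin{equation}\label{eq.Taylor}
\sum_{l\ge0}\frac{h^{l/2}}{l!}(\Pi^\perp\cdot\nabla_Y)^l\varphi(Y).
\end{equation}
Indeed, the remainder of order $l$ and its derivatives are $\OO(h^{l/2}\langle\Pi\rangle^l)$, and such symbols act continuously on $\mathcal S(\R)$. Hence $P\Op(w)=\Op(\mathcal P\#w)$, where $\mathcal P\sim\sum h^{l/2}\mathcal P_l(Y)$. Here $\mathcal P_0=Q_{g(Y)}$, and $\mathcal P_l$ is a polynomial in $\Pi$ of parity $(-1)^l$.

Let $\hat s=\Op(s)$ be the harmonic oscillator, with orthonormal eigenfunctions $\psi_k$ and eigenvalues $s_k$. If $F$ is smooth with compact support, then $F(\hat s)=\Op(\sigma_F)$ with $\sigma_F=F(s)+\OO(h^2)$. The symbol $\sigma_F$ has a full expansion in $h$ whose terms are linear in the derivatives of $F$ at $s(Y)$ \cite[Ch.~8]{DS}.

\begin{lemma}\label{lem.nf}
For each $n$ there are formal series $w^n=\sum h^{l/2}w^n_l$ on $\An(I)$, with values in $\mathcal S(\R)$, and $F_n=\sum h^lF_{n,l}$ on $I$, with smooth coefficients, such that
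\[
\mathcal P\#w^n=w^n\#\sigma_{F_n},\qquad F_{n,0}=(2n+1)G,
\]
and $w^n_0(Y)$ is a non-zero multiple of $e_n(g(Y))$.
\end{lemma}

\begin{proof}
We first solve $\mathcal P\#v=v\#\nu$, with $v=\sum h^{l/2}v_l$ and a scalar series $\nu=\sum h^{l/2}\nu_l$. Take $v_0=e_n(g)$ and $\nu_0=(2n+1)G(s)$. At order $h^{l/2}$ the equation reads
\[
(Q_g-\nu_0)v_l-\nu_lv_0=r_l,
\]
where $r_l$ is determined by the previous terms and has parity $(-1)^{n+l}$. We define $\nu_l$ by $\nu_lv_0=-p_nr_l$, and $v_l$ by applying the reduced resolvent to $r_l$. By parity, $\nu_l=0$ for odd $l$.

Next we solve $\nu\#c=c\#\sigma_{F_n}$, with $c=e^{\gamma_0}(1+\sum_{l\ge1}h^l\gamma_l)$. At order $h^{l+1}$, we get
\begin{equation}\label{eq.hom}
\frac1i\{\nu_0,\gamma_l\}-F_{n,l+1}(s)=\tilde r_l,\qquad\tilde r_0=-\nu_2,
\end{equation}
with $\tilde r_l$ determined by the previous terms. Up to sign, $\{\nu_0,\cdot\}=(2n+1)G'(s)\partial_\theta$, where $\partial_\theta$ generates the rotations $R_t$, and $G'\neq0$. Let $-F_{n,l+1}(s)$ be the angular mean $\langle\tilde r_l\rangle$. It is smooth in $s$, also at $s=0$ by Whitney's theorem on even functions. Then \eqref{eq.hom} has a smooth solution, because for every function $r$
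\begin{equation}\label{eq.avg}
\partial_\theta\Big(\frac1{2\pi}\int_0^{2\pi}t\,r(R_tY)\,\dd t\Big)=r-\langle r\rangle .
\end{equation}
We take $w^n=v\#c$.
\end{proof}

\begin{lemma}\label{lem.bottom}
If $0\in I$, then $z_c=\phi(0)$ is a critical point of $\B$, and
\[
G'(0)^2=\frac{\det\B''(z_c)}{\B(z_c)^2},\qquad F_{0,1}(0)=\frac{\Delta\B(z_c)}{4\B(z_c)} .
\]
\end{lemma}

\begin{proof}
The complex matrix $\phi'(0)$ has determinant $1/\B(z_c)$. Differentiating (A2), we find $\nabla\B(z_c)=0$ and $\phi'(0)^T\B''(z_c)\phi'(0)=G'(0)\,\mathrm{Id}$. This gives the first formula, as well as $\Delta\B(z_c)=G'(0)\tr g(0)$.

Take $n=0$ in the previous proof. By \eqref{eq.hom}, $F_{0,1}(0)=\nu_2(0)$. With $Z=\phi'^{-T}\pi$ and $D^\pm=h^{-1/2}(Z_1\pm iZ_2)$, we have
\[
P=D^-D^++\beta=D^+D^--\beta .
\]
Let $\mathcal D^\pm$ be the symbols of $D^\pm$. The operator $\mathcal D_0^+\mathcal D_0^-=Q_g+\beta$ is invertible, so $\mathcal D_0^+$ has a right inverse. Also $\mathcal D_0^+v_0=0$, since $(Q_g+\beta)\mathcal D_0^+v_0=\mathcal D_0^+(Q_g-\beta)v_0=0$. We can thus solve $\mathcal D^+\#\tilde v=0$ order by order, with $\tilde v_0=v_0$ and $\tilde v_1$ odd. On $\tilde v$, the symbol $\mathcal P$ acts as \eqref{eq.Taylor} with $\varphi=\beta$.

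Insert $v=\tilde v+h^{1/2}d_0+hd_1+\cdots$ into $\mathcal P\#v=v\#\nu$ and evaluate at $Y=0$, where $\nabla\beta=0$. Order $h^{1/2}$ gives $(Q_g-\beta)d_0=0$, so $d_0(0)=0$ because $d_0$ is odd. Order $h$ then gives
\[
(Q_g-\beta)d_1+\tfrac12G'(0)(\Pi_1^2+\Pi_2^2)v_0=\nu_2v_0 .
\]
Apply $p_0$. By first-order perturbation theory,
\[
\tr\big(p_0(\Pi_1^2+\Pi_2^2)\big)=\partial_t\sqrt{\det(g+t\,\mathrm{Id})}\,\big|_{t=0}=\frac{\tr g}{2\beta}.
\]
Hence $\nu_2(0)=G'(0)\tr g(0)/(4\B(z_c))$, which is the second formula.
\end{proof}

\subsection{A finite-rank modification}
Since $|\beta|\ge c>0$, we can fix $N$ such that $\dist((2n+1)\beta,K)>\delta$ everywhere for $n>N$. In each chart, we sum the series of Lemma~\ref{lem.nf} by Borel's lemma. In the formulae below, we cut them off without changing them on $\An(I^2)$ and $I^2$, respectively. Let $\ell^n(Y)$ be the adjoint of a vector symbol such that $p_n(g(Y))=w_0^n(Y)\ell^n(Y)$ on $\An(I^2)$. There $\ell^nw_0^{n'}=\delta_{nn'}$.

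Let $\mathcal E$ be the Hilbert space with an orthonormal basis $(\mathbf e_{j,n,k})$, where $j$ labels the charts, $n\le N$ and $s_k\in I_j^1$. Its dimension is $\OO(h^{-1})$. Define $J:\mathcal E\to C_c^\infty$, $S:L^2\to\mathcal E$ and a diagonal matrix $\Lambda$ by
\[
J\mathbf e_{j,n,k}=\chi_j\Op(w^{j,n})\psi_k,\qquad(Su)_{j,n,k}=\langle\Op(\ell^{j,n})\chi_ju,\psi_k\rangle,\qquad\Lambda_{j,n,k}=F_{j,n}(s_k;h).
\]
If all terms of a symbol vanish near $\An(I^1)$, its quantisation is $\OO(h^\infty)$ on the span of the $\psi_k$ with $s_k\in I^1$. This is seen by inserting a cut-off function of $\hat s$. Consequently,
\begin{equation}\label{eq.quasi}
\|J\|+\|S\|\le C,\qquad PJ-J\Lambda=\OO(h^\infty),\qquad SJ=1+\OO(h^{1/2}).
\end{equation}

Quasimodes alone do not give eigenvalues. To go further, we shift the quasi-eigenvalues and show that the resulting operator is invertible. Let $0\le\theta_j\le1$ be smooth, equal to $1$ on $I_j^0$ and supported in $I_j^1$. Let $\Theta$ be the diagonal matrix with entries $\theta_j(s_k)$, and put $T=\zeta J\Theta S$ for $\zeta\in\C$. In each chart,
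\begin{equation}\label{eq.T}
T=\chi\Op(t)\chi+\OO(h^{1/2}),\qquad t(Y)=\zeta\,\theta(s(Y))\sum_{n\le N}p_n(g(Y)).
\end{equation}
By \eqref{eq.Taylor} and its adjoint, for every $\varphi\in C_b^\infty$,
\begin{equation}\label{eq.local}
\varphi(y)\Op(t)=\Op(\varphi t)+\OO(h^{1/2}),\qquad\Op(t)\varphi(y)=\Op(\varphi t)+\OO(h^{1/2}).
\end{equation}
The same holds for the constant symbols $t(y_0)$. Let $K'=\{\mu:\dist(\mu,K)\le\delta/2\}$.

\begin{lemma}\label{lem.inv}
For each $\mu_0\in K'$ there is $\zeta$ such that, for small $h$ and all $\mu$ in a fixed neighbourhood of $\mu_0$, we have $h\mu\notin\Ess_h$ and $\|(P+T-\mu)^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The arcs $(2n+1)G_j(I_j)$ have measure zero. Choose $|\zeta|<\delta/4$ so that $\mu_0-\zeta$ lies on none of them. Outside $\mathcal C$, we have $|(2n+1)\beta-\mu_0|\ge\delta/2$ for all $n$.

Let $y_0\in\An(I^1)$ in one of the charts. The eigenvalues of $Q_{g(y_0)}+t(y_0)$ are $(2n+1)\beta+\zeta\theta$ for $n\le N$, and $(2n+1)\beta$ for $n>N$. None of them equals $\mu_0$, because $\theta=1$ on $\mathcal C$. So \eqref{eq.model} holds for this operator at $\mu_0$.

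Let $u\in C_c^\infty(D(y_0,r))$, and let $\varphi$ be a cut-off equal to $1$ on this disc and supported in $D(y_0,2r)$. By \eqref{eq.T} and \eqref{eq.local},
\[
(T-t(y_0))\varphi(y)=\Op\big((t-t(y_0))\varphi\big)+\OO_r(h^{1/2}).
\]
The semiclassical Calder\'on--Vaillancourt theorem bounds its norm by $Cr+C_rh^{1/2}$. With \eqref{eq.P}, we get
\[
\|(P+T-Q_{g(y_0)}-t(y_0))u\|\le(Cr+C_rh^{1/2})\sum_{|\gamma|\le2}\|\Pi^\gamma u\| .
\]
Fixing $r$ small, we deduce for small $h$ that
\begin{equation}\label{eq.apriori}
\|u\|_1\le C\|(P+T-\mu_0)u\| .
\end{equation}

Cover the compact sets $\An(I_j^1)$ by finitely many such discs. Take an $h$-independent partition $1=\varphi_0+\varphi_1+\dots+\varphi_p$, with $\varphi_1,\dots,\varphi_p$ supported in these discs and $\varphi_0$ vanishing near the compact sets. By \eqref{eq.local}, $T\varphi_0=\OO(h^{1/2})$. Thus Lemma~\ref{lem.ext} gives \eqref{eq.apriori} for functions $\varphi_0u$, up to an error $\OO(h^{1/2})\|u\|$. Moreover,
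\[
\|[P+T,\varphi_l]u\|\le Ch^{1/2}\|u\|_1 .
\]
Summing over $l$, we obtain \eqref{eq.apriori} for all $u\in C_c^\infty$, hence on the domain of $P$. The estimate persists for $\mu$ near $\mu_0$.

So $P+T-\mu$ is injective with closed range. Since $T$ has finite rank, Lemma~\ref{lem.basic} shows that $h\mu\notin\Ess_h$ and that the index is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.BS}}
Let $E=(PJ-J\Lambda)(SJ)^{-1}S$ and $P'=P-E$. By \eqref{eq.quasi}, $E$ has finite rank, $\|E\|\le\eta$ for some positive $\eta=\OO(h^\infty)$, and $P'J=J\Lambda$. For $\mu\notin\Spec(\Lambda)$, it follows that
\[
(P'-\mu)\big(1+\zeta J(\Lambda-\mu)^{-1}\Theta S\big)=P'+T-\mu .
\]
Cover $K'$ by finitely many of the neighbourhoods of Lemma~\ref{lem.inv}. In each of them $P'-\mu$ has index zero, so that
\[
(P'-\mu)^{-1}=\big(1+\zeta J(\Lambda-\mu)^{-1}\Theta S\big)(P'+T-\mu)^{-1}.
\]
The last factor is holomorphic and uniformly bounded. Hence the Riesz projections of $P'$ at points of $K'$ have their range in that of the injective map $J$. Thus $P'$ and $\Lambda$ have the same eigenvalues in $K'$, with the same multiplicities. As $\Lambda$ is diagonal,
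\[
\|(P'-\mu)^{-1}\|\le C\big(1+\dist(\mu,\Spec(\Lambda))^{-1}\big),\qquad\mu\in K' .
\]

Let $\mathcal U$ be the union of the open discs of radius $4C\eta$ centred at the eigenvalues of $\Lambda$. By a Neumann series, $P'+\tau E$ has no spectrum in $K'\setminus\mathcal U$ for $0\le\tau\le1$. The components of $\mathcal U$ have diameter $\OO(\eta/h)=\OO(h^\infty)$, so those which meet $K$ lie well inside $K'$. By continuity in $\tau$, each of them contains equally many eigenvalues of $P$ and of $\Lambda$. These eigenvalues of $\Lambda$ belong to the family $h^{-1}\lambda_{j,n,k}$, all of whose members are entries of $\Lambda$. Theorem~\ref{thm.iso} completes the proof.\qed

\section{Construction of real-flux surfaces}\label{sec.surf}

We now assume the hypotheses of Theorem~\ref{thm.open}. Cauchy's estimates give $|\nabla\B_0(z)|\le C\B_0(x)$ and $|\curl\W(z)|+|\nabla\curl\W(z)|\le C\varepsilon\B_0(x)$ for $|z-x|\le r/2$. For small $\varepsilon$, Assumption~\ref{ass} holds, $m$ is comparable to $\B_0$, and
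\begin{equation}\label{eq.close}
\B(z)=\B_0(x)\big(1+\OO(\varepsilon+|z-x|)\big),\qquad|z-x|\le r/2 .
\end{equation}

We shall use the following observation twice. Let $\Xi:\R^2\to\C^2$ satisfy
\begin{equation}\label{eq.Xi}
\Xi-\mathrm{id}=\OO(\varepsilon)\text{ in each }C_b^k,\qquad\Xi(x)-x=o(\B_0(x)^{-1/2}),\qquad\Im\Xi^*\Omega=0 .
\end{equation}
For small $\varepsilon$, the map $\Re\Xi$ is a diffeomorphism, so $\Xi(\R^2)$ is the graph of $f=\Im\Xi\circ(\Re\Xi)^{-1}$. By \eqref{eq.close}, it is a real-flux surface with $f'=\OO(\varepsilon)$ and $b=\B_0(1+\OO(\varepsilon))$.

\subsection{Proof of Theorem~\ref{thm.open}(i)}
Let $\B_t=\B_0+t\curl\W$ and $\Omega_t=\B_t\,\dd z_1\wedge\dd z_2$ for $0\le t\le1$. There is $r_1>0$ such that $|\B_t(z)|\ge\B_0(x)/2$ for $|z-x|<r_1$ and small $\varepsilon$. On this ball, the holomorphic vector field $v_t=\W^\perp/\B_t$ is bounded by $2M_\W(x)/\B_0(x)\le2\varepsilon$. Its flow $\Phi_t$ is therefore defined on $|\Im z|<r_1/2$ up to time $1$. Since $\iota_{v_t}\Omega_t=-\W\cdot\dd z$, we have $\partial_t(\Phi_t^*\Omega_t)=0$. So $\Phi=\Phi_1$ satisfies
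\[
\Phi^*\Omega=\Omega_0,\qquad|\Phi(z)-z|\le2M_\W(\Re z)/\B_0(\Re z).
\]
By Cauchy's estimates, $\Xi=\Phi|_{\R^2}$ satisfies \eqref{eq.Xi}. This gives a real-flux surface $\Sigma$.

If $\LL_{h,\Sigma}u=\lambda u$, testing against $\overline\rho u$ gives
\[
\lambda\int\rho|u|^2\,\dd x=\int\rho\,g\,\pi u\cdot\overline{\pi u}\,\dd x .
\]
Hence $\lambda=(1+\OO(\varepsilon))\|\pi u\|^2/\|u\|^2$. By the inequality \eqref{eq.mag} for the potential $a$, we have $\|\pi u\|^2\ge h\inf b\,\|u\|^2$. Finally, $\Ess_h\subset[h\inf\Re\B,\infty)$ by \eqref{eq.mag}. The claim follows from Theorem~\ref{thm.iso}.\qed

\subsection{Complex action-angle coordinates}
Let $\sigma_0=\frac12y^\perp\cdot\dd y$. We need a version of Vey's isochoric Morse lemma \cite{Ve} which is uniform near a whole disc or annulus.

\begin{lemma}\label{lem.Morse}
Let $I'\subset[0,\infty)$ be a compact interval. Let $p$ be holomorphic in a fixed complex neighbourhood of $\An(I')$, with $p=\frac12y\cdot y+\OO(\varepsilon)$. For small $\varepsilon$, on a smaller fixed neighbourhood, there is a holomorphic map $\Psi=\mathrm{id}+\OO(\varepsilon)$ such that $\Psi^*\sigma_0-\sigma_0$ is exact and $p\circ\Psi=\widetilde G(\frac12y\cdot y)$, where $\widetilde G=\mathrm{id}+\OO(\varepsilon)$ is holomorphic.
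\end{lemma}

\begin{proof}
We make three changes of coordinates. Each is $\OO(\varepsilon)$-close to the identity, hence invertible on a slightly smaller neighbourhood, which we take invariant under real rotations.

First we arrange that $p=p_c+\frac12\eta\cdot\eta$ with a constant $p_c$. If $0\notin I'$, take $p_c=0$ and $\eta=(2p/(y\cdot y))^{1/2}y$. If $0\in I'$, the neighbourhood can be taken convex and $p$ has a critical point $y_c=\OO(\varepsilon)$. Taylor's formula gives $p=p_c+\frac12(y-y_c)\cdot M(y)(y-y_c)$, with $M=1+\OO(\varepsilon)$ symmetric. Take $\eta=M^{1/2}(y-y_c)$.

Now $\dd y_1\wedge\dd y_2=\omega(\eta)\,\dd\eta_1\wedge\dd\eta_2$, with $\omega=1+\OO(\varepsilon)$. The angular mean $\langle\omega\rangle$ is a holomorphic function of $t=\frac12\eta\cdot\eta$. Solve $\partial_\theta\vartheta=\omega/\langle\omega\rangle-1$ by \eqref{eq.avg} and put $\eta'=R_{\vartheta(\eta)}\eta$. This map preserves $t$ and has Jacobian $1+\partial_\theta\vartheta$. Thus $\dd y_1\wedge\dd y_2=\langle\omega\rangle\,\dd\eta_1'\wedge\dd\eta_2'$.

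Finally, let $2\pi s(t)$ be the integral of $\sigma_0$ over the cycle $\eta'=\sqrt{2t}(\cos\theta,\sin\theta)$. Then $s=t+\OO(\varepsilon)$ and, by Stokes' formula, $s'=\langle\omega\rangle$. If $0\in I'$, then $s(0)=0$. Put $y'=(s(t)/t)^{1/2}\eta'$. We have $\frac12y'\cdot y'=s$ and $\dd y_1'\wedge\dd y_2'=\dd y_1\wedge\dd y_2$. The closed form $\sigma_0-\frac12y'^\perp\cdot\dd y'$ has zero period, so it is exact. We let $\Psi$ be the map $y'\mapsto y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.open}(ii) and (iii)}\label{sec.ii}
Choose $\delta>0$ with $[E_1-2\delta,E_2+2\delta]\subset U$. Let $O_1\subset O$ be the compact set obtained by replacing $U$ by this interval in the definition of $O$. It meets finitely many components $O'$ of $O$. The level sets of $\B_0$ in $O'$ are compact. By Morse theory, $O'$ is an annulus foliated by regular level curves, or a disc foliated by such curves around one extremum.

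\emph{The real charts.} Let $2\pi s$ be the flux of $\B_0$ through the region bounded by a level curve. The action-angle theorem, together with \cite{CV} at the extremum, provides an action chart $\phi_0$ of $O'$ for the real field $\B_0$, with $\B_0\circ\phi_0=G_0(s)$. We may take $\phi_0$ real-analytic near any compact $\An(I')$. Indeed, $G_0$ and the circle action generated by $s$ are real-analytic, by \cite{Ve} at the extremum. Approximate $y_1+iy_2$ in $C^1$ by a polynomial in $x$, and let $\zeta$ be its first Fourier mode under this action. Then $\sqrt{2s}\,\zeta/|\zeta|$ is an analytic choice of $y_1+iy_2$. We fix $I'$ so large that $\phi_0^{-1}(O_1)$ lies in the interior of $\An(I')$, and extend $\phi_0$ and $G_0^{-1}$ holomorphically.

\emph{Adapting the surface.} Apply Lemma~\ref{lem.Morse} to $p=G_0^{-1}\circ\B\circ\Phi\circ\phi_0$. The image under $\Psi$ of a real neighbourhood of $\An(I')$ contains a graph $\{u+iv(u):u\in\An(I')\}$, with $v=\OO(\varepsilon)$ in each $C^k$. The form $\Im\sigma_0$ is exact on this graph, and modulo exact forms it equals $v_1\dd u_2-v_2\dd u_1$. Thus $v=(\partial_2\varphi,-\partial_1\varphi)$ for a real function $\varphi=\OO(\varepsilon)$.

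Multiply $\varphi$ by a fixed cut-off, supported in the interior of $\An(I')$ and equal to $1$ near a compact disc or annulus $\An(I'')\supset\phi_0^{-1}(O_1)$. On the new graph we still have
\[
\Im(\dd y_1\wedge\dd y_2)=\operatorname{div}v\,\dd u_1\wedge\dd u_2=0 .
\]
Define $\Xi(\phi_0(u))=\Phi(\phi_0(u+iv(u)))$ with this new $v$ in each of the components, and $\Xi=\Phi$ elsewhere. Then \eqref{eq.Xi} holds, so $\Sigma=\Xi(\R^2)$ is a real-flux surface.

On a fixed open disc or annulus containing $\An(I'')$, the map $\phi=\Phi\circ\phi_0\circ\Psi$ takes its values in $\Sigma$. It satisfies (A2) with $G=G_0\circ\widetilde G=G_0+\OO(\varepsilon)$ in $C^1$. To check (A1), let $\sigma$ be a holomorphic primitive of $\Omega_0$ in $\mathcal T$. Then $(\Phi^{-1})^*\sigma$ is a primitive of $\Omega$, whose pull-back by $\phi$ is $\Psi^*\phi_0^*\sigma$. Both $\phi_0^*\sigma-\sigma_0$ and $\Psi^*\sigma_0-\sigma_0$ are exact, which gives (A1).

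\emph{Conclusion.} For small $\varepsilon$, these charts have disjoint images which cover $\Xi(O_1)$. By \eqref{eq.close}, the closed set $\mathcal C$ is contained in $\Xi(O_1)$. So Theorem~\ref{thm.BS} applies. By (i), all the spectrum in the strip lies in $hK$. This proves (ii).

For (iii), take $E_1=0$ and $E_2=E$ slightly above $\B_0(x^0)$. Only $n=0$ occurs, with a single chart, which is a disc. Since $\Re G'\ge c>0$ for small $\varepsilon$, consecutive numbers \eqref{eq.BS} have real parts increasing by at least $ch^2/2$. The eigenvalues are therefore simple, and $\lambda_k(h)=hF_0(s_k;h)+\OO(h^\infty)$. Taylor's formula at $s=0$ and Lemma~\ref{lem.bottom} give \eqref{eq.bottom}.\qed

\subsection{Examples}\label{sec.ex}

\begin{example}[A large imaginary part]
Let $q=x_1^2+\gamma^2x_2^2$ with $\gamma\ge1$, and let $c=|c|e^{i\vartheta}\neq0$, where
\[
0<\vartheta<\pi/10,\qquad\gamma\tan(5\vartheta/2)<1 .
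\]
There is no restriction on $|c|$. Consider
\[
\B=c+q+q^2,\qquad\A=\tfrac12\big(c+\tfrac12q+\tfrac13q^2\big)x^\perp .
\]
Assumption~\ref{ass} holds. For $s\ge0$, let $t(s)$ be the branch with $t(0)=0$ of
\[
ct+\tfrac12t^2+\tfrac13t^3=2\gamma s .
\]
For small $s>0$ it lies in the sector $-\vartheta<\arg t<0$. The left-hand side is not real on the two boundary rays, and its derivative has positive real part in the sector. So the branch exists and stays in the sector for all $s>0$.

Put $\varrho=\sqrt t$ and $\phi(y)=\varrho(s)(y_1,y_2/\gamma)/|y|$, with $s=|y|^2/2$. This map is smooth at the origin and pulls $\A\cdot\dd z$ back to $\sigma_0$. From $\varrho'=\gamma/(c\varrho+\varrho^3+\varrho^5)$ we get $|\arg\varrho'|\le5\vartheta/2$. Hence $\phi(\R^2)$ is the graph of a function $f$. In the coordinates $(x_1,\gamma x_2)$, the matrix $f'$ is symmetric with eigenvalues $\tan\arg\varrho'$ and $\tan\arg\varrho$, so $\|f'\|\le\gamma\tan(5\vartheta/2)<1$. The imaginary part of the equation for $t$ gives $\arg t=\OO(|t|^{-2})$, and $f$ and its derivatives are $\OO(|x|^{-3})$ at infinity.

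Thus $\phi(\R^2)$ is a real-flux surface and $\phi$ is a global action chart, with $G=c+t+t^2$. Theorem~\ref{thm.BS} applies to every compact set $K$. All the eigenvalues of size $\OO(h)$ are given by
\[
\lambda_{n,k}=(2n+1)h\big(c+t(s_k)+t(s_k)^2\big)+\OO(h^2).
\]
\end{example}

\begin{example}[Perturbed Landau levels]
Let $\B_0=1$ and $\W=\tau\W_1$ with a small $\tau\in\C\setminus\{0\}$. Here $\W_1$ is bounded and holomorphic in $\mathcal T$, real on $\R^2$, and tends to zero at infinity. Put $b_1=\curl\W_1$. Let $U\supset[E_1,E_2]$ be an open interval with $0\notin\overline U$, such that all critical points of $b_1$ with values in $U$ are non-degenerate extrema. Since $(\B\circ\Phi-1)/\tau=b_1+\OO(|\tau|)$, the construction of Section~\ref{sec.ii} applies to the level curves of $b_1$. For fixed $n$ and small $|\tau|$, Theorem~\ref{thm.BS} then describes the spectrum in
\[
(2n+1)h\big(1+\tau([E_1,E_2]+i[-1,1])\big),
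\]
with $\delta$ a small multiple of $|\tau|$. This includes purely imaginary perturbations of the constant field, and contrasts with the constant complex field of \cite{KNR2}.
\end{example}

\section{Instability for smooth fields}\label{sec.smooth}

We turn a pseudomode of the type found by Davies \cite{Da} into an exact eigenfunction. To do so, we glue solutions and read off the potential from the equation, in the spirit of \cite{Me}.

\begin{lemma}\label{lem.glue}
Let $\A$ be as in Theorem~\ref{thm.smooth} and let $|\Im\sqrt\lambda|<\sup|\Im\A|$. For every $h_0>0$, every neighbourhood of $0$ in $\mathcal F$ contains a function $v$ such that $\lambda\in\Spec(\LL_{h,\A_v})$ for some $h<h_0$.
\end{lemma}

\begin{proof}
Write $a=a_1+ia_2$ and $\sqrt\lambda=\xi+i\eta$. Choose $r_0>0$ with $|a_2(r_0)|>|\eta|$. Near $r_0$, put $\ell(r)=r(a_1-\xi\eta/a_2)$. After an arbitrarily small change of $a_1$, we may assume that $\ell_0:=\ell(r_0)\ne0$ and $\ell'(r_0)\ne0$. We let $h\to0$ along the sequence for which $\ell_0/h$ is an integer. For $u=r^{-1/2}\varphi(r)e^{i\ell_0\theta/h}$, the eigenvalue equation is
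\[
-h^2\varphi''+(V-\lambda)\varphi=0,\qquad V=V_0-\frac{h^2}{4r^2},\qquad V_0=\Big(\frac{\ell_0}r-a\Big)^2 .
\]
A direct computation gives
\[
\lambda-V_0(r_0)=\big(a_2(r_0)^2-\eta^2\big)\Big(1+\frac{\xi^2}{a_2(r_0)^2}\Big)>0,\qquad\Im(V_0-\lambda)=\frac{2a_2}r(\ell-\ell_0).
\]
So we can choose the sign of $k_0=\sqrt{\lambda-V_0}$ near $r_0$ so that $\Im k_0'(r_0)>0$, while $\Im k_0(r_0)=0$.

Fix a large $N$ and a small $\delta>0$. The functions
\[
\varphi_\pm=k^{-1/2}\exp\Big(\pm\frac ih\int_{r_0}^rk\Big)
\]
solve the equation with the potential $\widetilde V=\lambda-k^2+h^2k^{1/2}(k^{-1/2})''$. We choose a finite sum $k=k_0+h^2k_1+\cdots$ recursively, so that $\widetilde V-V=\OO(h^N)$ with all derivatives for $|r-r_0|\le3\delta$. Using a fixed cut-off, we change $V$ into $\widetilde V$ for $|r-r_0|\le2\delta$. At the two points $r_0\pm\delta$ we have $|\varphi_+/\varphi_-|\le e^{-c/h}$.

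The equation has a non-zero solution $\varphi_L$ for which $u$ is regular at the origin. It also has a non-zero solution $\varphi_R$ for which $u$ belongs to $\V$ near infinity. The latter is given by the Lax--Milgram theorem, since by \eqref{eq.mag} the form of $\LL_{h,\A}-\lambda$ is coercive outside a large disc.

Write $\varphi_L=c_+\varphi_++c_-\varphi_-$ near $r_1=r_0-\delta$. If $|c_+\varphi_+|\ge h^N|c_-\varphi_-|$ at $r_1$, we do nothing. Otherwise, we replace $c_+$ by a function $c_+(r)$ which passes from $c_+$ to $h^Nc_-\varphi_-(r_1)/\varphi_+(r_1)$ on $[r_1,r_1+h]$, by means of a cut-off at scale $h$. On this interval the new function is $\varphi_L=c_-\varphi_-(1+\OO(h^N))$, which does not vanish. It solves the equation once we add to the potential the term
\[
h^2(c_+''\varphi_++2c_+'\varphi_+')/\varphi_L ,
\]
whose derivatives of order $l$ are $\OO(h^{N-l})$.

In both cases, after normalisation, $\varphi_L=\varphi_++c_L\varphi_-$ near $r_0$, with $|c_L|\le h^{-N}e^{-c/h}$. The same operation near $r_0+\delta$ gives $\varphi_R=\varphi_++c_R\varphi_-$ near $r_0$, with $|c_R|\le h^{-N}e^{-c/h}$. We finally interpolate between $c_L$ and $c_R$ on $[r_0,r_0+h]$. There $|\varphi_\pm|$ are comparable to $1$, so this costs an exponentially small change of the potential.

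We have obtained an eigenfunction for a potential $V+V_1$, where $V_1$ is supported in $|r-r_0|\le3\delta$ and $V_1^{(l)}=\OO(h^{N-l})$. Since $\ell_0/r-a\ne0$ there, we can write $V_0+V_1=(\ell_0/r-a-v)^2$, where $v$ has the same support and bounds. As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.smooth}]
Every $\A_v$ satisfies the hypotheses on $\A$, and $\LL_{h,\A_v}$ has compact resolvent. Let $u$ be a normalised eigenfunction with eigenvalue $\lambda$. Put $X=\|(-ih\nabla-\Re\A_v)u\|$ and $Y=\|(\Im\A_v)u\|$. Then $\Re\lambda=X^2-Y^2$ and $|\Im\lambda|\le2XY$, so that
\[
2(\Im\sqrt\lambda)^2=|\lambda|-\Re\lambda\le2Y^2 .
\]
This proves one inclusion for all $v$.

Let $D$ be an open disc with rational centre and radius, and let $j\ge1$. Let $\mathcal U_D$ be the open set of those $v$ for which $D$ meets $\{|\Im\sqrt\lambda|<\sup|\Im\A_v|\}$. Let $\mathcal G_{D,j}$ be the set of those $v$ for which $D$ meets $\Spec(\LL_{h,\A_v})$ for some $h<1/j$. It is open, because the resolvent depends continuously on $v$ and the eigenvalues are isolated. By Lemma~\ref{lem.glue} applied to $\A_v$, its closure contains $\mathcal U_D$. Hence $\mathcal U_D\setminus\mathcal G_{D,j}$ is nowhere dense. So is the set where $\Im\A_v\equiv0$. The other inclusion holds outside the union of these countably many sets.
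\end{proof}

\end{document}
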